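\documentclass{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\rad{\operatorname{rad}}
\def\ara{\operatorname{ara}}
\def\cd{\operatorname{cd}}
\def\ecd{\operatorname{ecd}}
\def\height{\operatorname{height}}
\def\Spec{\operatorname{Spec}}

\def\fa{\mathfrak a}
\def\fp{\mathfrak p}

\def\AA{\mathbb A}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}

\def\calE{\mathcal E}
\def\calI{\mathcal I}
\def\calO{\mathcal O}

\begin{document}

\title{On the homogeneous arithmetic rank of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
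We prove that a projective variety may require more defining equations than
its affine cone. The difference is unbounded in every characteristic, and over
the complex numbers it is unbounded for irreducible varieties. Our lower bounds
come from the Hodge index theorem, and are not detected by local or \'etale
cohomological dimension.
\end{abstract}
\maketitle

In \cite{Va}, having defined the arithmetic rank $\ara\fa$ and the homogeneous
arithmetic rank $\ara_h\fa$ of a homogeneous ideal $\fa$ in a polynomial ring,
Varbaro remarks: {\em It is an open problem whether these two numbers are
always equal.} See also Lyubeznik's survey \cite{Ly1}, and \cite{KW}.

We answer this in the negative. For a pair of lines $C\subset\PP^2$, the Segre
product $C\times\PP^1\subset\PP^5$ requires four equations, whereas its cone is
defined by three. For each $d$, and in each characteristic, we then construct
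an ideal with $\ara\fa=\height\fa=2d+1$ and $\ara_h\fa\ge 3d$,
Theorem~\ref{gap}; over $\CC$ the difference is unbounded for prime ideals as
well, Theorem~\ref{prime}. The lower bounds rest on a strengthening of
Grothendieck's connectedness theorem that holds only for homogeneous equations,
Theorem~\ref{connected}: a subvariety with seminegative normal cone counts as a
point, however large its dimension.

\section{The Segre product of a pair of lines with $\PP^1$}

Let $R$ be a standard graded polynomial ring in $n+1$ variables over a field
$K$, and $\fa$ a homogeneous ideal defining $Y\subset\PP^n$. The {\em
arithmetic rank\/} $\ara\fa$ is the least number of polynomials that generate
$\fa$ up to radical, and the {\em homogeneous arithmetic rank\/} $\ara_h\fa$ is
the least number of forms that do so. Thus $\ara_h\fa$ counts the hypersurfaces
needed to cut out $Y$, and $\ara\fa$ those needed for the cone over $Y$. The
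standard lower bounds for $\ara_h\fa$ are the cohomological dimension
$\cd(R,\fa)$ and, for $K$ separably closed, the number
$\ecd(\PP^n\setminus Y)-n+1$, where $\ecd$ is the \'etale cohomological
dimension. Both are lower bounds for $\ara\fa$ as well, see \cite[\S 10]{Ly2}
and \cite[\S 1]{TV}, so they cannot tell the two ranks apart.

Consider the Segre embedding $C\times\PP^1\subset\PP^5$, where $C$ is a plane
curve. If $C$ is a smooth cubic and the characteristic is not $3$, then both
ranks equal $4$ by a theorem of Singh and Walther \cite{SW}. If $C$ is a smooth
conic and the characteristic is not $2$, then both equal $3$ by \cite{Va}. We
take $C$ to be the union of two coordinate lines. The cone over $C\times\PP^1$
then consists of the matrices
$$
\begin{pmatrix}
x_0 & y_0 & z_0\\
x_1 & y_1 & z_1
\end{pmatrix}
$$
of rank at most one in which the second or the third column is zero. So
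$C\times\PP^1$ is a union of two quadric surfaces meeting along a line. It is
one of the reducible varieties of minimal degree, whose equations are studied
in \cite{BM, Mo}; the main point of the following theorem is the lower bound
for $\ara_h\fa$.

\begin{theorem}\label{segre}
Let $K$ be any field, and let $\fa\subset K[x_0,x_1,y_0,y_1,z_0,z_1]$ be the
ideal of $C\times\PP^1\subset\PP^5$, with $C$ a pair of lines as above. Then
$\ara\fa=3$ and $\ara_h\fa=4$. Setting $q=x_0(y_1+z_1)-x_1(y_0+z_0)$, one has
$$
\fa=\rad\left(y_0z_0-qx_0^2,\ \ y_0z_1+y_1z_0-2qx_0x_1,\ \
y_1z_1-qx_1^2\right).
$$
\end{theorem}

\begin{proof}
Equalities of radicals may be checked on points over $\overline K$. Regard the
columns of the matrix as linear forms $x=x_0s+x_1t$, $y=y_0s+y_1t$, and
$z=z_0s+z_1t$ in auxiliary variables $s,t$. The cone over $C\times\PP^1$ is
defined by $yz=0$ and $q=0$. These are four quadrics, so $\ara_h\fa\le4$.

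The three displayed polynomials are the coefficients of $yz-qx^2$. Suppose they
vanish at a point where $q\neq0$. Then $x\neq0$, and by unique factorization
$y$ and $z$ are scalar multiples of $x$. But this gives $q=0$. Hence $yz=qx^2$
is equivalent to $yz=0=q$. As $\fa$ has height $3$, we get $\ara\fa=3$.

It remains to prove that $\ara_h\fa\ge4$, and it is enough to do so over
$\overline K$. This is a case of Corollary~\ref{product} below.
\end{proof}

\begin{remark}
The three polynomials are homogeneous for the grading with $\deg x_i=1$ and
$\deg y_i=\deg z_i=3$. The homogeneous arithmetic rank therefore depends on the
choice of positive grading.
\end{remark}

\section{Seminegative subsets and connectedness}

From now on $K$ is algebraically closed. Grothendieck's connectedness theorem
\cite[XIII.2.1]{SGA2} says the following: if $A$ is a complete local ring that
is equidimensional of dimension $n$ and connected in codimension one, and
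$f_1,\dots,f_r$ are nonunits, then $\Spec A/(f_1,\dots,f_r)$ cannot be
disconnected by removing a closed set of dimension less than $n-r-1$. Passing
to cones, the same holds for a subset defined by $r$ forms in an irreducible
projective variety of dimension $n$. In particular, if $Y\subset\PP^n$ is
disconnected by removing a point, then $Y$ requires at least $n-1$ equations.

We say that a closed subset $D$ of a projective scheme $Y$ is {\em
seminegative\/} if the following holds: whenever $\varphi\colon S\to Y$ is a
morphism from a smooth irreducible projective surface with
$\varphi(S)\not\subseteq D$, every real divisor $M$ supported on
$\varphi^{-1}(D)$ satisfies $M^2\le0$. Zariski's lemma on intersection forms
gives a criterion.

\begin{lemma}\label{criterion}
Let $D$ be a closed subscheme of a projective scheme $Y$. If the tautological
bundle $\calO(1)$ of the blow-up of $Y$ along $D$ is nef on the exceptional
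divisor, then $D$ is seminegative. In particular, a fiber of a morphism
$Y\to T$ over a closed point is seminegative.
\end{lemma}

\begin{proof}
After blowing up points of $S$ and pulling back $M$, we may assume that the
ideal of $D$ generates $\calO_S(-F)$ for a divisor $F=\sum a_iC_i$ with
$a_i>0$. Then $\varphi$ lifts to the blow-up of $Y$, so $F\cdot C_i\le0$ for
each $i$. Writing $M=\sum b_ia_iC_i$, we have
$$
M^2=\sum_i b_i^2a_i\,(F\cdot C_i)
-\sum_{i<j}(b_i-b_j)^2a_ia_j\,(C_i\cdot C_j)\le0.
$$
The conormal sheaf of a fiber is globally generated, which gives the last
assertion.
\end{proof}

\begin{theorem}\label{connected}
Let $Y\subset\PP^n$ be the zero set of $r$ forms. If $Y$ has a seminegative
closed subset $D$ such that $Y\setminus D$ is disconnected, then $r\ge n-1$.
\end{theorem}

For irreducible varieties we need a version in higher cohomological degree.
Below, $H^k_D(Y;\QQ)=H^k(Y,Y\setminus D;\QQ)$ is singular cohomology, and $W_0$
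is the weight zero part of its mixed Hodge structure \cite{De}.

\begin{theorem}\label{weight}
Let $Y\subsetneq\PP^n_\CC$ be the zero set of $r$ forms, and $D$ a seminegative
closed subset of $Y$. Then $W_0H^k_D(Y;\QQ)=0$ for $1\le k<n-r$.
\end{theorem}

Both theorems follow from an inequality on the dual complex of a normal
crossing divisor. The argument is in the spirit of Garland's method \cite{Ga},
with the Hodge index theorem supplying the local estimate.

Fix $D\subseteq Y\subsetneq\PP^n$ with $D$ seminegative. Let
$\pi\colon X\to\PP^n$ be a surjective morphism from a smooth irreducible
projective variety of dimension $n$, such that $\pi^{-1}(Y)=\bigcup E_i$ is a
simple normal crossing divisor. For a set of indices $\sigma$, put
$E_\sigma=\bigcap_{i\in\sigma}E_i$. We assume that each nonempty $E_\sigma$ is
connected, which can always be arranged by blowing up strata. Let $\Delta$ be
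the simplicial complex of those $\sigma$ with $E_\sigma\neq\varnothing$, and
$\Delta'$ the subcomplex of those with $\pi(E_\sigma)\not\subseteq D$. Cochains
are real alternating functions on ordered simplices, extended by zero to all
other sequences of indices.

Let $G=\sum m_iE_i$, where the $m_i$ are positive real numbers, and put
$m_\sigma=\prod_{i\in\sigma}m_i$. Suppose $1\le k\le n-2$. Given a $k$-cochain
$\eta$ and a product $\Theta$ of $n-k-1$ real divisor classes on $X$, define
$$
\calE(\eta,\Theta)=\sum_{\dim\tau=k}m_\tau\,\eta(\tau)^2\,(E_\tau\cdot\Theta).
$$
If the factors of $\Theta$ are nef, this is a positive semidefinite quadratic
form in $\eta$. For an ordered $(k-1)$-simplex $\sigma$, define the divisor
$$
M_\sigma=\sum_j\eta(j,\sigma)\,m_jE_j,
$$
which depends on the ordering only up to sign. The next lemma is a form of the
triple point formula.

\begin{lemma}\label{identity}
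If $\eta$ is a $k$-cocycle and $\Omega$ is a product of $n-k-2$ divisor
classes, then
$$
\sum_{\dim\sigma=k-1}m_\sigma\,(E_\sigma\cdot M_\sigma^2\cdot\Omega)
=\calE(\eta,G\Omega).
$$
\end{lemma}

\begin{proof}
For an ordered $k$-simplex $\tau$ and $0\le i\le k$, let $\tau_i$ be obtained
by omitting the $i$-th vertex. Expanding one factor $M_\sigma$, the left side
becomes
$$
\sum_{\dim\tau=k}m_\tau\,\eta(\tau)
\Big(E_\tau\cdot\sum_{i=0}^k(-1)^iM_{\tau_i}\cdot\Omega\Big).
$$
The coefficient of $m_lE_l$ in the inner sum is $\sum_i(-1)^i\eta(l,\tau_i)$.
If $l\in\tau$, this equals $\eta(\tau)$ because $\eta$ is alternating. If
$l\notin\tau$ and $E_l$ meets $E_\tau$, it equals $\eta(\tau)$ because $\eta$
is a cocycle. For all other $l$ we have $E_\tau\cdot E_l=0$. The inner sum may
thus be replaced by $\eta(\tau)G$.
\end{proof}

\begin{prop}\label{main}
Let $L$ be a line bundle on $X$ that is generated by $r$ sections, and suppose
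that the class $A=G+2L$ is nef. If $1\le k<n-r$, then every class in
$H^k(\Delta,\Delta';\RR)$ is represented by a cocycle $\eta$ with
$\calE(\eta,A^{n-k-1})=0$.
\end{prop}

\begin{proof}
The relative cocycles representing the given class form an affine space. If
$\Theta$ is a product of $n-k-1$ nef classes, then $\calE(-,\Theta)$ attains a
minimum $c(\Theta)\ge0$ on this space. We claim that
\begin{equation}\label{step}
c(A\Omega)\le 2\,c(L\Omega)
\end{equation}
for every product $\Omega$ of $n-k-2$ nef classes. Granting this, we may
replace the factors $A$ by $L$ one at a time to obtain
$$
c(A^{n-k-1})\le 2^{n-k-1}c(L^{n-k-1}).
$$
The right side is zero, since $L^r=0$ and $n-k-1\ge r$.

To prove \eqref{step}, let $B=L+\varepsilon B_0$, where $B_0$ is ample and
$\varepsilon>0$. Choose a representative $\eta$ that minimizes
$\calE(-,B\Omega)$. We show that
\begin{equation}\label{local}
E_\sigma\cdot M_\sigma^2\cdot\Omega\le0
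\end{equation}
for each $(k-1)$-simplex $\sigma$.

Suppose first that $\sigma\in\Delta'$. As $\eta$ vanishes on $\Delta'$, the
restriction of $M_\sigma$ to $E_\sigma$ is supported on $\pi^{-1}(D)$. We check
\eqref{local} for any divisor with this property. By continuity and scaling, we
may assume that the factors of $\Omega$ are very ample. Then
$E_\sigma\cdot\Omega$ is represented by a smooth irreducible surface
$S\subseteq E_\sigma$ with $\pi(S)\not\subseteq D$, and \eqref{local} holds
because $D$ is seminegative.

Suppose next that $\sigma\notin\Delta'$. We may then vary $\eta$ by the
coboundary of the cochain dual to $\sigma$, so minimality gives
$$
E_\sigma\cdot M_\sigma\cdot B\cdot\Omega=0.
$$
Consider the form $\langle M,N\rangle=E_\sigma\cdot M\cdot N\cdot\Omega$ on
real divisor classes. By the same reduction to surfaces and the Hodge index
theorem, it has at most one positive eigenvalue. If $\langle B,B\rangle>0$,
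then $\langle M_\sigma,B\rangle=0$ implies \eqref{local}. If
$\langle B,B\rangle=0$, then the form is identically zero: since $B$ is ample,
for ample $M$ and $N$ one has
$0\le\langle M,N\rangle\le\lambda\langle B,B\rangle$ for large $\lambda$. So
\eqref{local} holds in all cases.

Lemma~\ref{identity} now gives $\calE(\eta,G\Omega)\le0$, and hence
$$
c(A\Omega)\le\calE(\eta,A\Omega)\le2\,\calE(\eta,L\Omega)
\le2\,\calE(\eta,B\Omega)=2\,c(B\Omega).
$$
If $\eta_0$ minimizes $\calE(-,L\Omega)$, then
$c(B\Omega)\le c(L\Omega)+\varepsilon\,\calE(\eta_0,B_0\Omega)$. Letting
$\varepsilon$ tend to zero proves \eqref{step}.
\end{proof}

In the two proofs below, we replace the forms $f_1,\dots,f_r$ defining $Y$ by
powers so that they have a common degree $a$, and we write
$H=\pi^*\calO_{\PP^n}(1)$.

\begin{proof}[Proof of Theorem~\ref{connected}]
Suppose $r\le n-2$. Applying de Jong's theorem \cite[Theorem~4.1]{dJ} to the
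blow-up of $\PP^n$ along $(f_1,\dots,f_r)$, we find $\pi\colon X\to\PP^n$ as
above such that the $f_j$ generate an invertible ideal $\calO_X(-G)$. Then
$L=aH-G$ is generated by $r$ sections, and so we have a morphism
$X\to\PP^n\times\PP^{r-1}$. Let $\rho\colon X\to P$ be the first map in its
Stein factorization. The variety $P$ is normal of dimension $n$, the fibers of
$\rho$ are connected, and $A=G+2L=aH+L$ is the pullback of an ample class on
$P$.

Write $Y=Y_1\cup Y_2$, with $Y_1$ and $Y_2$ proper closed subsets such that
$Y_1\cap Y_2=D$. For a vertex $i$ of $\Delta'$, set $u_i=1$ if
$\pi(E_i)\subseteq Y_1$, and $u_i=0$ if $\pi(E_i)\subseteq Y_2$. This is a
$0$-cocycle on $\Delta'$. The representatives of its image in
$H^1(\Delta,\Delta';\RR)$ are the coboundaries of its extensions to $\Delta$.
By Proposition~\ref{main} with $k=1$, there is an extension such that $u_i=u_j$
whenever $\rho(E_i\cap E_j)$ has dimension $n-2$.

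Let $Z_1$ be the union of the $E_i$ with $u_i=1$, and $Z_2$ the union of the
others. Then $\pi(Z_1)\subseteq Y_1$ and $\pi(Z_2)\subseteq Y_2$. The preimage
$Y'$ of $Y$ in $P$ is therefore the union of the proper closed subsets
$\rho(Z_1)$ and $\rho(Z_2)$. The fibers of $\rho$ over $Y'$ are connected and
contained in $Z_1\cup Z_2$, so
$$
\rho(Z_1)\cap\rho(Z_2)=\rho(Z_1\cap Z_2),
$$
and this set has dimension at most $n-3$.

On the other hand, $Y'$ is connected, by Grothendieck's theorem applied to the
finite part of the Stein factorization of $P\to\PP^n$. It is also locally
defined by one equation, namely by $f_j$ where the $j$-th coordinate of
$\PP^{r-1}$ is nonzero. The completed local rings of $P$ are domains, so
Grothendieck's theorem shows that $Y'$ is connected in codimension one at each
of its points. Consequently $Y'$ cannot be disconnected by removing a closed
set of dimension at most $n-3$, and we have a contradiction.
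\end{proof}

\begin{proof}[Proof of Theorem~\ref{weight}]
By resolution of singularities \cite{Hi}, we may take $\pi$ to be a composition
of blow-ups with smooth centers lying over $Y$, such that the $f_j$ generate an
invertible ideal $\calO_X(-G_0)$. Put $L=aH-G_0$ and $E=\bigcup E_i$. There is
a divisor $F$ supported on $E$ such that $aH-\varepsilon F$ is ample for small
$\varepsilon>0$. Choose $\varepsilon$ so small that $G=G_0-\varepsilon F$ also
has positive coefficients. Then
$$
A=G+2L=(aH-\varepsilon F)+L
$$
is ample, so the form $\calE(-,A^{n-k-1})$ is positive definite.
Proposition~\ref{main} gives $H^k(\Delta,\Delta';\QQ)=0$.

Put $Z=\pi^{-1}(D)$, and consider the Mayer-Vietoris spectral sequence of mixed
Hodge structures
$$
E_1^{i,j}=\bigoplus_{\dim\sigma=i}H^j_{Z\cap E_\sigma}(E_\sigma;\QQ)
\Longrightarrow H^{i+j}_Z(E;\QQ).
$$
Since $E_\sigma$ is smooth, $E_1^{i,j}$ has weights at least $j$. The row $j=0$
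is the cochain complex of the pair $(\Delta,\Delta')$. Hence
$W_0H^k_Z(E;\QQ)=H^k(\Delta,\Delta';\QQ)=0$.

Finally, $\QQ_{\PP^n}\to R\pi_*\QQ_X$ is split by the trace map, so
$\QQ_Y\to R\pi_*\QQ_E$ splits by proper base change. The morphism of mixed
Hodge structures $H^k_D(Y;\QQ)\to H^k_Z(E;\QQ)$ is therefore injective, and the
theorem follows.
\end{proof}

Lemma~\ref{criterion} and Theorem~\ref{connected} have the following immediate
consequence, which finishes the proof of Theorem~\ref{segre}.

\begin{cor}\label{product}
Let $V$ be a projective algebraic set that is disconnected by removing one
point, and let $T$ be a nonempty projective variety. Then the image of any
embedding $V\times T\subset\PP^n$ requires at least $n-1$ homogeneous
equations.
\end{cor}

\begin{example}
Seminegativity is needed on both sides of $D$. Let $q=x_0y_1-x_1y_0$. The two
cubics $z^2y_0-qx_0$ and $z^2y_1-qx_1$ cut out, in $\PP^4$, the union of the
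quadric $z=q=0$ and the plane $y_0=y_1=0$. These surfaces meet along a line
that is seminegative in the quadric, but not in the plane.
\end{example}

\section{Cones with few equations}

To produce large differences, we need seminegative subsets of large dimension
in varieties whose cones have few equations. We start from a cone with vertex
$D$, and impose further equations to make $D$ seminegative. The following lemma
absorbs the new equations into the old ones, at the cost of homogeneity. For
other ways of merging equations by means of their relations, see \cite{SV, BT}.

\begin{lemma}\label{absorb}
Let $R$ be a commutative ring, $u,v_1,\dots,v_d\in R^r$ column vectors, and
$\Phi$ a matrix with $\Phi u=0$. For $1\le j\le d$, let $q_j$ belong to the
ideal of $j\times j$ minors of the matrix $(\Phi v_1,\dots,\Phi v_j)$. Then the
ideal $(u_1,\dots,u_r,q_1,\dots,q_d)$ is generated up to radical by the $r$
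entries of
$$
u-q_1v_1-\dots-q_dv_d.
$$
\end{lemma}

\begin{proof}
Work in the residue field of a prime containing these entries. Applying $\Phi$
gives $\sum q_j\Phi v_j=0$. If some $q_j$ is nonzero, take the largest such
$j$. Then $\Phi v_1,\dots,\Phi v_j$ are linearly dependent, so $q_j=0$, a
contradiction. Hence all $q_j$ vanish, and so does $u$.
\end{proof}

We use the lemma in the following setting. Let $V\subset\PP^m$ be a local
complete intersection of pure dimension $s$, whose ideal sheaf $\calI_V$ is
generated by forms $u_1,\dots,u_r$ of equal degree in $K[y]=K[y_0,\dots,y_m]$.
Let $\Phi$ be a matrix of forms of equal positive degree whose rows generate
the sheaf of relations on the $u_i$. Then $\Phi u=0$, and at each point of $V$
the matrix $\Phi$ has rank $r-(m-s)$. Fix a positive integer
$$
d\le r-(m-s).
$$
Let $R=K[x_1,\dots,x_d,y_0,\dots,y_m]$ and $n=d+m$. Given vectors of forms
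$v_1,\dots,v_d\in R^r$, let $\delta_{j1},\delta_{j2},\dots$ be the $j\times j$
minors of $(\Phi v_1,\dots,\Phi v_j)$, and set
$$
q_j=\sum_\mu h_{j\mu}\delta_{j\mu},\qquad
\fa=\rad(u_1,\dots,u_r,q_1,\dots,q_d).
$$
Here the $h_{j\mu}$ and the entries of the $v_j$ are forms of a common degree
$e\ge2$. The ideal $\fa$ is homogeneous, and $\ara\fa\le r$ by
Lemma~\ref{absorb}. Its zero set $Y\subset\PP^n$ contains the linear space
$D\cong\PP^{d-1}$ defined by $y=0$, and projection from $D$ maps $Y\setminus D$
to $V$.

The blow-up of $\PP^n$ along $D$ has exceptional divisor
$\PP^{d-1}\times\PP^m$, on which the tautological bundle is $\calO(-1,1)$. Let
$\overline q_j$ be the bihomogeneous form obtained from the formula for $q_j$
by setting $y=0$ in the $v_i$ and $h_{j\mu}$, but not in $\Phi$. The remaining
terms of $q_j$ have higher degree in $y$. Hence the exceptional divisor of the
blow-up of $Y$ along $D$ is contained in
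$$
\Sigma=\{(x,y)\in\PP^{d-1}\times V:\ \overline q_1=\dots=\overline q_d=0\}.
$$

\begin{lemma}\label{general}
The $v_j$ and $h_{j\mu}$ may be chosen over $K[x]$ in such a way that
$\dim\Sigma<s$ and $\calO(-1,1)$ is ample on $\Sigma$. The subset $D$ is then
seminegative in $Y$, and remains so if the $h_{j\mu}$ and the entries of the
$v_j$ are modified by forms of degree $e$ in the ideal $(y)$.
\end{lemma}

\begin{proof}
Take $e\ge\max\{s,2\}$, so that forms of degree $e$ in $x$ assume arbitrary
values at any $s+1$ distinct points of $\PP^{d-1}$. For $1\le l\le s+1$, let
$T_l$ be the set of tuples $(y,p_1,\dots,p_l)$, where $y\in V$ and the $p_i$
are distinct points of $\PP^{d-1}$. It has dimension at most $s+l(d-1)$.

Define the {\em index\/} of a pair $(p,y)$ to be the largest $j\le d$ such that
the vectors $\Phi(y)v_1(p),\dots,\Phi(y)v_j(p)$ are linearly independent. Since
$\Phi(y)$ has rank at least $d$, having index $j$ is a condition of codimension
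at least $d-j$ on the values $v_1(p),\dots,v_d(p)$. Thus, for general
$v_1,\dots,v_d$, the locally closed subset of $T_l$ where the pairs $(p_i,y)$
have prescribed indices $j_i$ has dimension at most
$$
s+l(d-1)-\sum_{i=1}^l(d-j_i).
$$
Fix such $v_1,\dots,v_d$. At a pair $(p,y)$ of index $j$, the vanishing of
$q_1,\dots,q_j$ imposes $j$ independent linear conditions on the values at $p$
of the coefficient forms $h$. So, for general coefficient forms, the tuples in
$T_l$ with all $(p_i,y)\in\Sigma$ form a set of dimension at most
$$
s+l(d-1)-\sum_{i=1}^l(d-j_i)-\sum_{i=1}^lj_i=s-l.
$$
Taking $l=1$ gives $\dim\Sigma<s$. For $l=s+1$ the set is empty, so
$\Sigma\to V$ has finite fibers.

It follows that $\calO(0,1)$ is ample on $\Sigma$, and hence so is
$\calO(-1,g)$ for some $g\ge1$. Now substitute $x_i^g$ for $x_i$ throughout.
This replaces $e$ by $eg$, and $\Sigma$ by its preimage under a finite map,
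on which $\calO(-g,g)$ is ample. The last assertion follows from
Lemma~\ref{criterion}, since the modifications do not change $\Sigma$.
\end{proof}

\begin{theorem}\label{gap}
Let $K$ be an algebraically closed field and $d\ge1$. There is an algebraic set
of dimension $d$ in $\PP^{3d+1}$ whose ideal $\fa$ satisfies
$$
\height\fa=\ara\fa=2d+1\qquad\text{and}\qquad 3d\le\ara_h\fa\le3d+1.
$$
\end{theorem}

\begin{proof}
Let $m=2d+1$, and regard the variables $y_i$ as the coefficients of two binary
forms of degree $d$. Let $u_1,\dots,u_r$, where $r=2d+1$, be the coefficients
of their product. The zero set $V\subset\PP^m$ is a disjoint union of two
linear spaces of dimension $s=d$. Since multiplication by a nonzero binary form
is injective, the $u_i$ generate $\calI_V$. We have $r-(m-s)=d$, so we may
choose the $v_j$ and $h_{j\mu}$ over $K[x]$ as in Lemma~\ref{general}. Here
$n=3d+1$.

The cone over $Y$ is the union of three parts. The part where $y=0$ has
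dimension $d$. The part where $x=0$ is the cone over $V$, of dimension $d+1$.
The rest lies over $\Sigma$, and has dimension at most
$\dim\Sigma+2\le d+1$. Hence $\fa$ has height $2d+1$, and $\ara\fa=2d+1$ by
Lemma~\ref{absorb}.

The projection $Y\setminus D\to V$ is surjective, so $Y\setminus D$ is
disconnected. Since $D$ is seminegative, Theorem~\ref{connected} gives
$\ara_h\fa\ge n-1=3d$. The forms $u_i$ and $q_j$ give the upper bound.
\end{proof}

For an irreducible example we replace the disconnected set $V$ by a Segre
product that carries a loop.

\begin{theorem}\label{prime}
For each $d\ge1$, there is an irreducible variety in $\PP^{7d+2}_\CC$ whose
prime ideal $\fp$ satisfies
$$
\ara\fp\le6d+3\qquad\text{and}\qquad\ara_h\fp\ge7d.
$$
\end{theorem}

\begin{proof}
Let $C\subset\PP^2$ be an irreducible nodal cubic, and let
$V=C\times\PP^{2d}\subset\PP^m$ be the Segre embedding, so that $m=6d+2$ and
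$s=2d+1$. Take $r=m+1$ general forms $u_i$ of large degree in the ideal of $V$.
They have no common zero outside $V$, and they generate the vector bundle
$\calI_V/\calI_V^2$, which has rank $m-s$ on a variety of dimension $s$. Thus
they generate $\calI_V$, and $\Phi$ has rank $2d+2$ along $V$.

Choose the $v_j$ and $h_{j\mu}$ as in Lemma~\ref{general}. Then add general
forms of degree $e$ in the ideal $(y)$, first to the entries of the $v_j$, and
then to the $h_{j\mu}$. Let $Y\subset\PP^n$, where $n=7d+2$, be the resulting
algebraic set, and $\fp$ its ideal. We know that $\ara\fp\le r=6d+3$ and that
$D$ is seminegative in $Y$.

We first check that $Y$ is irreducible. Let $Y^+\subset\PP^n$ be the zero set
of the $u_i$, i.e., the cone over $V$ with vertex $D$. It is irreducible of
dimension $3d+1$. At a point of $Y^+\setminus D$ the added forms take arbitrary
values. Hence the locus $N\subset Y^+\setminus D$ where
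$\Phi v_1,\dots,\Phi v_d$ are dependent has codimension at least
$(2d+2)-d+1$. Both $N$ and $D$ have codimension greater than $d$ in $Y^+$, so
no component of $Y$ is contained in $N\cup D$. On $Y^+\setminus(N\cup D)$, each
$q_j$ is a general member of a linear system that contains the products of the
$\delta_{j\mu}$ with all forms of degree $e$ in $(y)$. This system has no base
points there, and it separates points. Bertini's theorem \cite[6.3]{Jo},
applied $d$ times, shows that $Y\setminus(N\cup D)$ is irreducible, and hence
so is $Y$.

Next, the group $H^1(C;\ZZ)\cong\ZZ$ has weight zero. Let $\xi$ be the pullback
of a generator along $Y\setminus D\to V\to C$. We claim that $\xi$ does not
extend to a class in $H^1(Y;\QQ)$. Fix a nonzero $p\in\CC^d$, let
$\widehat V\subset\AA^{m+1}$ be the affine cone over $V$, and consider the
slice
$$
\Gamma=\{y\in\widehat V:\ q_1(p,y)=\dots=q_d(p,y)=0\}.
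$$
The map $y\mapsto(p:y)$ embeds $\Gamma$ in $Y$, and only the origin maps to
$D$.

The reduction of $\xi$ modulo $2$ corresponds to the connected \'etale double
cover $C'\to C$, where $C'$ consists of two copies of $\PP^1$ meeting at two
points. Put $V'=C'\times\PP^{2d}$, and let $\widehat V'$ be the spectrum of the
section ring of the pullback of $\calO_V(1)$. The finite map
$\widehat V'\to\widehat V$ has one point over the origin, and is the induced
double cover elsewhere. The germ of $\widehat V'$ at this point has two
components of dimension $2d+2$, which meet in dimension $2d+1$. The preimage of
$\Gamma$ is defined by $d$ equations, so its punctured germ is nonempty, and is
connected by Grothendieck's theorem. Therefore $\xi$ is nonzero modulo $2$ on
every small punctured neighborhood of the origin in $\Gamma$. As $H^1(-;\ZZ)$
is torsion-free, it is nonzero there with rational coefficients as well. Since
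the origin has arbitrarily small contractible neighborhoods in $\Gamma$, the
claim follows.

The image of $\xi$ under the connecting map
$H^1(Y\setminus D;\QQ)\to H^2_D(Y;\QQ)$ is thus a nonzero element of
$W_0H^2_D(Y;\QQ)$. By Theorem~\ref{weight}, $\ara_h\fp\ge n-2=7d$.
\end{proof}

\begin{remark}
For the ideals of Theorem~\ref{gap}, the lower bounds from local and \'etale
cohomological dimension are at most $\height\fa$. These bounds can therefore
miss the number of equations defining a projective algebraic set by an
arbitrarily large amount, in every characteristic. The same applies to any
obstruction that is valid for inhomogeneous equations, such as the Lefschetz
theorems for the link of the cone.
\end{remark}

\begin{remark}
Our examples are singular along $D$. If $Y$ is smooth and connected, then
$Y\setminus D$ is never disconnected and $W_0H^k_D(Y;\QQ)=0$ for all $k\ge1$,
so Theorems~\ref{connected} and~\ref{weight} impose no condition. They give
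nothing new for curves either. We do not know whether $\ara\fa=\ara_h\fa$ for
the ideals of smooth varieties, or for those of curves in characteristic zero.
\end{remark}

\end{document}
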